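\documentclass{amsart}

\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\Exh}{\mathrm{Exh}}
\newcommand{\Fs}{\mathbf{F_{\sigma}}}
\newcommand{\Fsd}{\mathbf{F_{\sigma\delta}}}

\begin{document}

\title{On a simple non-Farah ideal}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Answering a question of Farah, Kwela proved in [arXiv:2611.03432] that there is a non-tall $\Fsd$ ideal which is not Farah, and that there are $\cc$ tall $\Fsd$ non-Farah ideals, pairwise incomparable in the Kat\v{e}tov order. We give a short, self-contained proof of both statements. It rests on a single example: the ideal of those subsets of $\omega^{<\omega}$ which, above all but finitely many nodes, are finite and of uniformly bounded width.
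\end{abstract}

\maketitle

\section{Introduction}

We begin by fixing the terminology. Let $S$ be a countably infinite set. A family $\I\subseteq\cP(S)$ is hereditary if $A\subseteq B\in\I$ implies $A\in\I$. It is an ideal on $S$ if, in addition, it is closed under finite unions, contains all finite sets, and $S\notin\I$. Topological notions refer to the product topology on $\cP(S)=2^S$.

An ideal is tall if each infinite set has an infinite subset in the ideal. For ideals $\I$ on $S$ and $\J$ on $S'$ we write $\I\leq_K\J$ if some $f:S'\to S$ satisfies $f^{-1}[A]\in\J$ for all $A\in\I$ (equivalently, $f[B]\notin\I$ for all $B\notin\J$). This is the Kat\v{e}tov order.

We call an ideal $\I$ on $S$ Farah if there are closed hereditary families $C_n\subseteq\cP(S)$, $n\in\omega$, such that for every $A\subseteq S$:
\[
A\in\I\iff\forall_{n\in\omega}\ \exists_{E\in[S]^{<\omega}}\ A\setminus E\in C_n.
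\]
For $S=\omega$, heredity allows us to take initial segments as the sets $E$, which gives the usual form of the definition. All such ideals are $\Fsd$, and the converse was the subject of \cite[Question 15.2]{Farah}. The question matters because the families $C_n$ are a useful tool:
\begin{itemize}
    \item Farah \cite{Farah} used closed approximations of this kind to obtain, under the Proper Forcing Axiom, continuous liftings of isomorphisms between quotient algebras.
    \item Hru\v{s}\'{a}k and Meza-Alc\'{a}ntara \cite{HM} characterized Farah ideals and studied their position with respect to the comparison game.
    \item He, Zhuang and Zhou \cite{HZZ} found closed maximal $\I$-eventually different families for all Farah ideals $\I$.
\end{itemize}

The negative answer is due to Kwela \cite[Theorem 3.6]{Kwela}, who obtained a non-tall counterexample and a $\leq_K$-antichain of $\cc$ tall ones. We know of no other proof. He attaches to a submeasure $\phi$ a family $\mathcal{NF}_\phi\subseteq\cP(2^{<\omega})$, defined by excluding three kinds of sets, and much of the work goes into checking that it is an ideal. He then shows that it is not Farah by means of a normal form for hereditary $\Fs$ sets and two applications of the Baire category theorem.

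The aim of this note is a simpler proof of that theorem (Theorem \ref{thm:main} below). The separate result of \cite{Kwela} on ideal limit points is not discussed here.

In Section $2$ we give the non-tall counterexample. It is modelled on $\mathcal{NF}_\phi$ for the counting measure, and three ideas are taken from \cite{Kwela}: branches are positive, the width of a set is bounded in most cones, and finite pieces of branches lying in disjoint cones are glued into a member of the ideal. What is new is that our ideal has two short descriptions, equivalent by Ramsey's theorem. One makes the ideal axioms evident, and the other makes the complexity evident. The failure of the Farah property then follows by a direct diagonalization.

In Section $3$ we derive the tall counterexamples from this one ideal, so that submeasures never interact with the combinatorics of the tree. As in \cite{Kwela}, we get a counterexample in the Kat\v{e}tov class of every analytic P-ideal and finish with a known antichain of such ideals \cite{GM,Mrozek}. We include a proof of the latter for completeness.

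Throughout, $T=\omega^{<\omega}$ is ordered by extension, denoted by $\subseteq$, and $s^\frown(k)$ is the sequence $s$ followed by $k$. A subset of $T$ is a chain (an antichain) if its elements are pairwise comparable (incomparable). The quantifier $\forall^\infty_{s\in T}$ means ``for all $s$ outside some finite subset of $T$''.

\section{A non-tall counterexample}

For $A\subseteq T$ and $s\in T$ we write:
\begin{itemize}
    \item $A_s=\{t\in A:\ s\subseteq t\}$,
    \item $w(A)=\sup\{|F|:\ F\subseteq A\text{ is a finite antichain}\}$ (the width of $A$).
\end{itemize}

\begin{definition}
Let
\[
\W=\left\{A\subseteq T:\ \exists_{m\in\omega}\ \forall^\infty_{s\in T}\ \left(A_s\text{ is finite}\ \land\ w(A_s)\leq m\right)\right\}.
\]
\end{definition}

\begin{lemma}
\label{lem:ideal}
The family $\W$ has the following properties.
\begin{itemize}
    \item[(a)] It is an ideal, and no infinite chain belongs to it. In particular, it is not tall.
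    \item[(b)] It is $\Fsd$.
\end{itemize}
\end{lemma}

\begin{proof}
(a): Width is monotone and $w(A\cup B)\leq w(A)+w(B)$, so $\W$ is hereditary and closed under finite unions. If $A$ is finite, then $A_s=\emptyset$ for all but finitely many $s$, so $A\in\W$. If $A$ is an infinite chain, then $A_s$ is infinite for every $s\in A$, so $A\notin\W$.

(b): We claim that $A\in\W$ if and only if both of the following hold:
\begin{itemize}
    \item[(i)] $\exists_{m\in\omega}\ \forall^\infty_{s\in T}\ w(A_s)\leq m$,
    \item[(ii)] $\forall_{m\in\omega}\ \forall_{s\in T}\ \left(A_s\text{ is finite}\ \lor\ w(A_s)>m\right)$.
\end{itemize}
Plainly (i) and (ii) together give $A\in\W$, and $A\in\W$ gives (i). If $A\in\W$ and $A_s$ is infinite, then $A_s$ contains no infinite chain by (a). By Ramsey's theorem it contains an infinite antichain. This proves (ii), and hence the claim.

For fixed $s$ and $m$, the condition ``$w(A_s)\leq m$'' is closed and the condition ``$A_s$ is finite'' is $\Fs$. Since open sets are $\Fs$, (i) defines an $\Fs$ set and (ii) defines an $\Fsd$ set.
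\end{proof}

\begin{lemma}
\label{lem:notFarah}
The ideal $\W$ is not Farah.
\end{lemma}

\begin{proof}
Suppose that closed hereditary families $C_n$ witness that $\W$ is Farah. We first show that for all $n\in\omega$ and $s\in T$:
\begin{equation}
\label{eq:step}
\text{there is $k\in\omega$ such that every chain in $T_{s^\frown(k)}$ belongs to $C_n$.}
\end{equation}
Otherwise, for each $k$ there is a chain $F_k\subseteq T_{s^\frown(k)}$ with $F_k\notin C_n$. As $C_n$ is closed, we may take $F_k$ finite. Put $A=\bigcup_{k\in\omega}F_k$. Unless $t$ is one of the finitely many nodes with $t\subseteq s$, the set $A_t$ is contained in a single $F_k$, so it is finite and has width at most $1$. Thus $A\in\W$, and $A\setminus E\in C_n$ for some finite $E$. The sets $F_k$ are pairwise disjoint, so one of them is contained in $A\setminus E$ and therefore belongs to $C_n$. This contradiction proves \eqref{eq:step}.

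Using \eqref{eq:step} with $s=x\restriction n$ at step $n$, recursively choose $x\in\omega^\omega$ so that, for every $n$, all chains in $T_{x\restriction(n+1)}$ belong to $C_n$. Then $\{x\restriction i:\ i>n\}\in C_n$ for every $n$. Hence the infinite chain $\{x\restriction i:\ i\in\omega\}$ belongs to $\W$, contrary to Lemma \ref{lem:ideal}(a).
\end{proof}

\section{An antichain of tall counterexamples}

By an lsc submeasure we mean a monotone and subadditive map $\phi:\cP(\omega)\to[0,\infty]$ which vanishes at $\emptyset$, is finite on finite sets, and satisfies $\phi(A)=\sup_n\phi(A\cap n)$ for all $A$. If $\lim_n\phi(\omega\setminus n)>0$, then
\[
\Exh(\phi)=\left\{A\subseteq\omega:\ \lim_{n\to\infty}\phi(A\setminus n)=0\right\}
\]
is an ideal. It is $\Fsd$, because each condition $\phi(A\setminus n)\leq\varepsilon$ is closed. (These are exactly the analytic P-ideals \cite{Solecki}, but we will not need this.)

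The next proof combines two standard devices: a density-type ideal, here with the limit taken along $\W$, and the direct sum of two ideals.

\begin{proposition}
\label{prop:transfer}
If $\phi$ is an lsc submeasure with $\lim_n\phi(\omega\setminus n)>0$, then $\Exh(\phi)$ is $\leq_K$-equivalent to an $\Fsd$ non-Farah ideal $\I$. If $\Exh(\phi)$ is tall, then so is $\I$.
\end{proposition}

\begin{proof}
Fix $0<\delta<\lim_n\phi(\omega\setminus n)$. Every cofinite set has a finite subset of submeasure greater than $\delta$, so there are pairwise disjoint finite sets $P_s\subseteq\omega$, for $s\in T$, with $\phi(P_s)>\delta$. Define
\[
p_\varepsilon(A)=\{s\in T:\ \phi(A\cap P_s)>\varepsilon\},\qquad
\cK=\{A\subseteq\omega:\ \forall_{\varepsilon>0}\ p_\varepsilon(A)\in\W\},
\]
where $\varepsilon$ ranges over the positive rationals. The maps $p_\varepsilon$ are continuous and monotone, and $p_{2\varepsilon}(A\cup B)\subseteq p_\varepsilon(A)\cup p_\varepsilon(B)$. So, by Lemma \ref{lem:ideal}, $\cK$ is $\Fsd$, hereditary and closed under finite unions. Also $\Exh(\phi)\subseteq\cK$: if $\phi(A\setminus n)\leq\varepsilon$, then $p_\varepsilon(A)$ is finite, as only finitely many $P_s$ meet $\{0,\ldots,n-1\}$. It follows that
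\[
\I=\left\{(\{0\}\times A)\cup(\{1\}\times B):\ A\in\Exh(\phi),\ B\in\cK\right\}
\]
is an $\Fsd$ ideal on $2\times\omega$, which contains $2\times A$ for every $A\in\Exh(\phi)$. Consequently, $\I$ is tall whenever $\Exh(\phi)$ is, and the map $(i,n)\mapsto n$ witnesses $\Exh(\phi)\leq_K\I$. The map $n\mapsto(0,n)$ witnesses $\I\leq_K\Exh(\phi)$.

For $B\subseteq T$ let $h(B)=\{1\}\times\bigcup_{s\in B}P_s$. We have $p_\varepsilon(\bigcup_{s\in B}P_s)\subseteq B$, with equality for $\varepsilon\leq\delta$. Hence $B\in\W$ if and only if $h(B)\in\I$. Suppose that families $C_n$ witness that $\I$ is Farah. Since the sets $P_s$ are finite and pairwise disjoint, and each $C_n$ is hereditary,
\begin{align*}
B\in\W&\iff\forall_{n\in\omega}\ \exists_{E\in[2\times\omega]^{<\omega}}\ h(B)\setminus E\in C_n\\
&\iff\forall_{n\in\omega}\ \exists_{E\in[T]^{<\omega}}\ h(B\setminus E)\in C_n.
\end{align*}
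As $h$ is continuous and monotone, the families $h^{-1}[C_n]$ are closed and hereditary. They witness that $\W$ is Farah, contradicting Lemma \ref{lem:notFarah}.
\end{proof}

The last ingredient is known. It is due to Guzm\'{a}n-Gonz\'{a}lez and Meza-Alc\'{a}ntara and to Mro\.{z}ek, and our proof uses the familiar method of rapidly growing blocks.

\begin{lemma}[\cite{GM,Mrozek}]
\label{lem:antichain}
There are $\cc$ pairwise $\leq_K$-incomparable tall ideals of the form $\Exh(\phi)$.
\end{lemma}

\begin{proof}
Take pairwise disjoint finite sets $Q_n$ with $|Q_n|=n!\,(1+\sum_{i<n}|Q_i|)$, and let $\mu$ be the measure giving mass $1/n!$ to each point of $Q_n$. For infinite $X\subseteq\omega$ put $Q(X)=\bigcup_{n\in X}Q_n$ and $\cS_X=\{A\subseteq Q(X):\ \mu(A)<\infty\}$. This is an ideal because $\mu(Q_n)\geq1$, and it is tall because the masses of points tend to $0$. Once $Q(X)$ is identified with $\omega$, it equals $\Exh(\mu)$. Since there is an almost disjoint family of size $\cc$, it suffices to show that $\cS_X\not\leq_K\cS_Y$ whenever $Y\setminus X$ is infinite.

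Let $f:Q(Y)\to Q(X)$ and $n\in Y\setminus X$. As $f$ takes no values in $Q_n$, the set $Q_n$ is covered by $f^{-1}[\bigcup_{i>n}Q_i]$ and the fibres of $f$ over the points of $\bigcup_{i<n}Q_i$. By the pigeonhole principle, one of these sets contains some $D_n\subseteq Q_n$ of size $n!$. Then $\mu(D_n)=1$, and $f[D_n]$ is a singleton or has measure at most $1/(n+1)$.

Thus, either the same singleton occurs as $f[D_n]$ for infinitely many $n$, or $\mu(f[D_n])\to0$. In both cases there is an infinite $Z\subseteq Y\setminus X$ such that $D=\bigcup_{n\in Z}D_n$ satisfies $f[D]\in\cS_X$. Since $D\notin\cS_Y$, the map $f$ does not witness $\cS_X\leq_K\cS_Y$.
\end{proof}

\begin{theorem}[{Kwela \cite[Theorem 3.6]{Kwela}}]
\label{thm:main}
Among the $\Fsd$ ideals on $\omega$ which are not Farah one can find:
\begin{itemize}
    \item[(a)] a non-tall ideal,
    \item[(b)] $\cc$ tall ideals forming a $\leq_K$-antichain.
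\end{itemize}
\end{theorem}

\begin{proof}
All the properties involved are preserved by bijections of the underlying sets, so we may use ideals on any countably infinite sets.

(a): By Lemmas \ref{lem:ideal} and \ref{lem:notFarah}, the ideal $\W$ is as required.

(b): Apply Proposition \ref{prop:transfer} to each of the ideals from Lemma \ref{lem:antichain}. The resulting ideals are tall, $\Fsd$ and not Farah. They are pairwise $\leq_K$-incomparable, since each is $\leq_K$-equivalent to the ideal it came from.
\end{proof}

\begin{thebibliography}{9}

\bibitem{Farah}
I.~Farah, \emph{Luzin gaps}, Trans. Amer. Math. Soc. \textbf{356} (2004), no.~6, 2197--2239.

\bibitem{GM}
O.~Guzm\'{a}n-Gonz\'{a}lez and D.~Meza-Alc\'{a}ntara, \emph{Some structural aspects of the Kat\v{e}tov order on Borel ideals}, Order \textbf{33} (2016), 189--194.

\bibitem{HZZ}
J.~He, J.~Zhuang, and Y.~Zhou, \emph{Closed maximal eventually different families for $\boldsymbol{\Sigma}^0_3$ and weakly Farah ideals}, preprint, 2026, arXiv:2610.28275.

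\bibitem{HM}
M.~Hru\v{s}\'{a}k and D.~Meza-Alc\'{a}ntara, \emph{Comparison game on Borel ideals}, Comment. Math. Univ. Carolin. \textbf{52} (2011), no.~2, 191--204.

\bibitem{Kwela}
A.~Kwela, \emph{On Farah ideals and beyond}, preprint, 2026, arXiv:2611.03432.

\bibitem{Mrozek}
N.~Mro\.{z}ek, \emph{Some applications of the Kat\v{e}tov order on Borel ideals}, Bull. Pol. Acad. Sci. Math. \textbf{64} (2016), 21--28.

\bibitem{Solecki}
S.~Solecki, \emph{Analytic ideals and their applications}, Ann. Pure Appl. Logic \textbf{99} (1999), 51--72.

\end{thebibliography}

\end{document}
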